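# The rate in Nielsen's conjecture, with and without a catalyst

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the polynomial rate at which two random pure states of $\mathbb C^n\otimes\mathbb C^m$ become incomparable, uniformly in $m\ge n$. The probability that one can be converted into the other by local operations and classical communication is $n^{-\theta+o(1)}$ if $m/n\to c>1$, and $n^{-2\theta+o(1)}$ if $m=n$. Here $\theta$ is $4/3$ times the persistence exponent of half-integrated Brownian motion. If a catalyst is allowed, the two exponents are exactly $1/4$ and $1/8$.

## 1. Introduction

Let $\psi,\varphi$ be independent uniform unit vectors in $\mathbb C^n\otimes\mathbb C^m$, with $n\le m$. Let $P_{n,m}$ be the probability that $\psi$ can be converted into $\varphi$ by local operations and classical communication. By Nielsen's theorem [N], this happens exactly when the Schmidt vector of $\psi$ is majorised by that of $\varphi$. Let $P^{\rm cat}_{n,m}$ be the probability that $\psi\otimes\chi$ can be converted into $\varphi\otimes\chi$ for some finite-dimensional pure state $\chi$, called a catalyst.

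Bisi, Cunden, Gramegna and Ligabò [BCGL] study random meets and joins in the majorisation lattice and ask about these random-matrix measures. In their language, $P_{n,m}$ is the probability that the meet of two samples is the first sample.

**Previous results.** Nielsen conjectured in 1999 that $P_{n,m}\to0$. From simulations, Cunden, Facchi, Florio and Gramegna [CFFG] conjectured a power law in $n$. They found an exponent near $0.80$ for $m=n$, and between $0.40$ and $0.42$ for fixed $m/n>1$.

Jain, Kwan and Michelen [JKM] proved Nielsen's conjecture without a rate, and noted that finding the rate seems to require substantial new ideas. Their argument uses power sums, so it also gives $P^{\rm cat}_{n,m}\to0$. I know of no earlier polynomial bound, upper or lower, for either probability.

**New results.** Let $Y(t)=\int_0^t\sqrt{t-s}\,dB_s$, where $B$ is Brownian motion. Its persistence exponent $\theta_*$ (see [AK]) is defined by
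$$\mathbb P(Y\ge0\text{ on }[1,T])=T^{-\theta_*+o(1)}.$$
Put
$$\nu=\frac{n(m-n+1)}m\in[1,n],\qquad\text{so that }\nu\asymp\min(m-n+1,n).$$

**Theorem 1.** *As $n\to\infty$, uniformly in $m\ge n$,*
$$P_{n,m}=(n^2/\nu)^{-\theta+o(1)},\qquad \theta=\tfrac43\theta_*\in[\tfrac13,\tfrac23].$$

**Theorem 2.** *As $n\to\infty$, uniformly in $m\ge n$,*
$$P^{\rm cat}_{n,m}=(n\nu)^{-1/8+o(1)}.$$

Theorem 1 proves the conjectured power law at the level of exponents, and shows that the factor two seen numerically is exact. I do not obtain a closed form for $\theta_*$, nor constant prefactors. Together the theorems give $P_{n,m}/P^{\rm cat}_{n,m}\le n^{-1/12+o(1)}$, so almost every catalytically convertible pair needs its catalyst.

Both theorems are proved for every Laguerre $\beta$-ensemble with $\beta>0$, with the same exponents. In particular, they hold for real states.

**Method.** After trace normalisation, the Gaussian process that governs majorisation is exactly stationary in a logistic coordinate (Lemma 6). We compare the spectrum with this process, with multiplicative error on polynomially rare events (§4). The comparison misses polylogarithmically many extreme eigenvalues, which we handle by correlation inequalities (§5).

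## 2. Preliminaries

Constants $c,C$ depend only on $\beta$, and all estimates are uniform in $m$. Put $L=\log n$. A quantity is *negligible* if it is smaller than every power of $n$.

### The model

Let $\alpha=m-n$. Let $x,y$ be independent, with density on $0<x_1<\dots<x_n$ proportional to
$$\prod_{i<j}(x_j-x_i)^\beta\prod_i x_i^{\beta(\alpha+1)/2-1}e^{-\beta x_i/2}.$$
The trace $T_x=\sum x_i$ is Gamma distributed, with mean $mn$ and variance $2mn/\beta$. It is independent of $\tilde x=mn\,x/T_x$. For $\beta=2$, the vector $\tilde x/(mn)$ is distributed as the Schmidt vector of $\psi$ [CFFG]. Define
$$D(t)=\sum_i(t-\tilde y_i)_+-\sum_i(t-\tilde x_i)_+=\sum_i(\tilde y_i-t)_+-\sum_i(\tilde x_i-t)_+ .$$
By the Hardy–Littlewood–Pólya criterion, $P_{n,m}=\mathbb P(D\ge0\text{ on }\mathbb R)$.

Turgut [T, Theorem 1] characterised catalytic conversion of distinct positive Schmidt vectors. It is possible exactly when $\sum f(\tilde x_i)<\sum f(\tilde y_i)$ for all $f$ with $f''(t)=t^p$, $p\in\mathbb R$. Hence
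$$P^{\rm cat}_{n,m}=\mathbb P\Big(\int_0^\infty D(t)t^p\,dt>0\text{ for all }p\in\mathbb R\Big).\tag{1}$$

### Scales

Let $a=(\sqrt m-\sqrt n)^2$, $b=(\sqrt m+\sqrt n)^2$ and $w=b-a=4\sqrt{mn}$. The Marchenko–Pastur measure
$$\mu(dt)=\frac{\sqrt{(t-a)(b-t)}}{2\pi t}\,dt$$
on $[a,b]$ has mass $n$. Define its quantiles $\gamma_j$, $0\le j\le n$, by $\mu([a,\gamma_j])=j$.

For an edge $E\in\{a,b\}$, put
$$N_E(r)=\frac{w^{1/2}r^{3/2}}{E+r}.$$
Then $s^{1/2}\le N_E(sr)/N_E(r)\le s^{3/2}$ for $s\ge1$. For $r\le w$, the mass of $\mu$ within distance $r$ of $E$ is $\asymp N_E(r)$.

Define $r_k^E$ by $N_E(r_k^E)=k$, and put
$$\ell_E=r^E_1,\qquad\delta_k^E=(wr_k^E)^{-1/2}.$$
For $1\le k\le3n/4$, the $k$th quantile from $E$ has distance $\asymp r_k^E$ from $E$ and size $\asymp E+r_k^E$. The adjacent gaps between quantiles are $\asymp r^E_k/k=(E+r_k^E)\delta^E_k$. Thus $\delta_k^E$ is the relative spacing.

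We have $r_k^a\le r_k^b\asymp w(k/n)^{2/3}$ for $k\le n$. Since $\ell_E\asymp\max(w^{-1},E^{2/3}w^{-1/3})$ and $ab=\alpha^2$,
$$w/\ell_b\asymp n^{2/3},\qquad w/\ell_a\asymp n^2\nu^{-4/3}.\tag{2}$$

### Standard tools

**FKG.** Suppose a density is a product of functions of single coordinates and of log-concave functions of differences of two coordinates. Then it is log-supermodular, so increasing functions are positively correlated. If some coordinates are frozen, the law of the others is stochastically increasing in the frozen values [KR].

**Slepian's inequality.** For a centred Gaussian process, increasing the covariances at fixed variances increases the probability of staying above a level. In particular, if all covariances are nonnegative, this probability is at least the product of the corresponding probabilities over any partition of the index set.

**Persistence exponents.** Let $X$ be a continuous centred stationary Gaussian process with positive covariance. By Slepian's inequality, the limit
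$$\vartheta(s)=-\lim_{T\to\infty} T^{-1}\log\mathbb P(X\ge s\text{ on }[0,T])$$
exists and is finite. It is convex in $s$, by log-concavity of Gaussian measures, and hence continuous. So *levels tending to zero do not change the exponent* $\vartheta(0)$.

We use three known values.

| Correlation at lag $u\ge0$ | $\vartheta(0)$ | Source |
|---|---|---|
| $e^{-u/2}$ | $1/2$ | Brownian motion |
| $\frac32e^{-u/2}-\frac12e^{-3u/2}$ | $1/4$ | integrated Brownian motion [S] |
| $\operatorname{sech}(u/2)$ | $3/16$ | [PS], [FTZ] |

For the last value, [FTZ] prove that the real Gaussian power series has no zero in $[-1+2\epsilon,1-2\epsilon]$ with probability $\asymp\epsilon^{3/8}$. Substituting $\tanh(u/2)$ for its variable gives the stated form.

## 3. The loop equation and rigidity

We need rigidity uniformly through the transition from a hard to a soft edge, so we prove it here. The moment method follows Bourgade, Mody and Pain [BMP].

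Let $\lambda=x$ and $\iota=0$, or let $\lambda=\tilde x$ and $\iota=1$. Put
$$h(t)=\#\{i:\lambda_i\le t\}-\mu((-\infty,t]),\qquad \Delta(z)=\int\frac{dh(t)}{z-t}.$$
For nonreal $z$, let
$$\psi_i=\frac1{z-\lambda_i},\qquad H=\sum_i\lambda_i\psi_i,\qquad M=z-m-n-2H.$$
The deterministic counterparts of $M$ and $H$ are
$$R=\sqrt{(z-a)(z-b)}\sim z,\qquad H_0=\int\frac{t\,\mu(dt)}{z-t}=\frac{z-m-n-R}2.$$
Then $H-H_0=z\Delta=(R-M)/2$, and
$$Q:=M^2-R^2=-4z(R\Delta-z\Delta^2).$$

**Lemma 3.** *Let $F(\lambda)$ be smooth, with $F$ and all $\lambda_i\partial_iF$ bounded. Then*
$$\mathbb E\big[\big(\tfrac\beta2(R\Delta-z\Delta^2)-J\big)F\big]=\mathbb E[V_zF],\tag{3}$$
*where*
$$J=\sum_i\Big(1-\frac\beta2-\frac{\iota\lambda_i}{mn}\Big)\lambda_i\psi_i^2,\qquad V_z=\sum_i\lambda_i\Big(\psi_i-\frac{\iota H}{mn}\Big)\partial_i .$$

*Proof.* Let $f$ be the density of $x$. Then $\sum_i\int\partial_{x_i}(x_i\psi_iFf)\,dx=0$, because the boundary terms vanish. With $s=\sum\psi_i$, differentiating $x_if$ contributes the factor
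$$\tfrac\beta2\Big(zs^2+\sum(\alpha-x_i)\psi_i-\sum\lambda_i\psi_i^2\Big).$$
Inside the expectation we may replace $x_i$ here by $\lambda_i$, by independence of the trace. Next,
$$zs^2+\sum(\alpha-\lambda_i)\psi_i=zs^2+(\alpha-z)s+n=Q/(4z).$$
The remaining terms follow from $x_i\partial_{x_i}\lambda_j=\lambda_j(\mathbf 1_{i=j}-\iota\lambda_i/(mn))$. ∎

**Lemma 4.** *Let $\eta=\operatorname{Im}z>0$ and $\tau=|z|/\eta$. For even $q\ge2$,*
$$\|Q\|_q\le C\big(q\tau^2+\tau\sqrt{q|R|\operatorname{Im}R}\big),\tag{4}$$
$$\|\Delta(z)\|_q\le C\sqrt q\,\operatorname{dist}(z,[a,b])/\eta^2,\tag{5}$$
$$\|\operatorname{Im}M\|_q\le C\big(\operatorname{Im}R+q\tau^2/|R|\big).\tag{6}$$

*Proof.* We have $\operatorname{Im}M\ge2\eta\sum\lambda_i|\psi_i|^2$, so $|J|\le C\operatorname{Im}M/\eta$. When $\iota=1$, the number $H/(mn)$ is the $\lambda$-weighted mean of the $\psi_i$. Since $\partial_iM=-2z\psi_i^2$, Cauchy–Schwarz gives, for either value of $\iota$,
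$$|V_zM|,\ |V_z\bar M|\le|z|\operatorname{Im}M/\eta^2 .$$

Put $\Upsilon=|M|\operatorname{Im}M$ and take $F=\bar Q|Q|^{q-2}$ in (3). This gives
$$\mathbb E|Q|^q\le C\,\mathbb E\big[\tau\Upsilon^{1/2}|Q|^{q-1}+q\tau^2\Upsilon|Q|^{q-2}\big].$$
By Hölder's inequality, $\|Q\|_q^2\le Cq\tau^2\|\Upsilon\|_{q/2}$. Also
$$\Upsilon\le\operatorname{dist}(M^2,\mathbb R_+)\le|Q|+2|R|\operatorname{Im}R .$$
This proves (4).

Let $\omega=|R|/\operatorname{Im}R$. The identity $\arg R=\frac12(\arg(z-a)+\arg(z-b))$ gives $\omega\le2\operatorname{dist}(z,[a,b])/\eta$. Since $|M+R|\ge\operatorname{Im}R$, we have $|M-R|\le3\omega|M+R|$, and so
$$|M-R|\le\min\big(\omega|Q|/|R|,\ \sqrt{3\omega|Q|}\big).$$
Use the first bound if $\sqrt q\,\tau\le|R|$ and the second otherwise. In both cases (4) gives $\|M-R\|_q\le C\omega\sqrt q\,\tau$, which proves (5).

Finally, $\min_\pm|M\pm R|\le|Q|/|R|$. Hence $\operatorname{Im}M\le\operatorname{Im}R+|Q|/|R|$, and (6) follows from (4). ∎

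**Lemma 5 (rigidity).** *Let $1\le k\le n$ and $B\ge\log^3(k+2)$. With probability at least $1-C\exp(-cB^{1/6})$:*

1. *all $\lambda_i$ lie in $[a-B\ell_a,\,b+B\ell_b]$;*
2. *$|h(t)|\le B$ for all $t\le\gamma_k$ and all $t\ge\gamma_{n-k}$.*

*Proof.* We may assume that $B$ is large.

*Part 1.* Let $t>0$ have distance $d>0$ from $[a,b]$. Put $\kappa=\min(d,t)$ and $N=\kappa|R(t)|/t$, and suppose $N\ge8$. Take $z=t+i\eta$ with $\eta=\kappa N^{-2/3}$. Then
$$\tau\asymp N^{-1/3}|R|,\qquad \operatorname{Im}R\le|R|\eta/d\le CN^{-1/3}\tau .$$
By (6), $\|\operatorname{Im}M\|_q\le CqN^{-1/3}\tau$. A particle in $[t-\eta,t+\eta]$ forces $\operatorname{Im}M\ge c\tau$, so this event has probability at most $C\exp(-cN^{1/3})$. Each dyadic range of $\kappa$ is covered by $O(N^{2/3})$ such intervals.

If $t>b$ or $a/2\le t<a$, and $d\ge B\ell_E$ for the nearer edge $E$, then $N\ge N_E(d)\ge(d/\ell_E)^{1/2}$. Summing over dyadic ranges handles these $t$.

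The range $t<a/2$ matters only if $a>B\ell_a$. There $N\asymp\alpha\ge N_a(a)\ge B^{1/2}$. The interval $[ae^{-\alpha},a/2]$ consists of $O(\alpha)$ dyadic ranges and is handled as before.

For smaller $t$, integration by parts along $\sum\partial_{x_i}$ gives
$$(\beta(\alpha+1)/2-1)\,\mathbb E\sum x_i^{-1}=\beta n/2 .$$
Also $\mathbb E\sum\tilde x_i^{-1}\le\mathbb E\sum x_i^{-1}$, by independence of the trace and Jensen's inequality. Since $an\le\alpha^2$, Markov's inequality gives $\mathbb P(\lambda_1\le ae^{-\alpha})\le C\alpha e^{-\alpha}$.

*Part 2.* Let $\phi$ be supported in $[t_0-\rho,t_0+\rho]$, where $t_0\in[a,b]$, and suppose $|\phi^{(l)}|\le C\rho^{-l}$ for $l\le3$. The Helffer–Sjöstrand formula gives
$$\Big|\int\phi\,dh\Big|\le C\rho^{-3}\int_{|z-t_0|\le2\rho}|\operatorname{Im}z|^2|\Delta(z)|\,d^2z .$$
By (5), the $L^q$ norm of this is at most $C\sqrt q$.

For $0\le j\le\min(k,\lceil n/2\rceil)$, choose a smooth $f_j$ with values in $[0,1]$ that equals $1$ on $[a-B\ell_a,\gamma_j]$ and $0$ on $[\gamma_{j+1},\infty)$. A dyadic partition of unity centred at $\gamma_j$ lets us take $f_j$ to be a sum of $O(\log(B+k))$ functions $\phi$ as above. Hence
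$$\mathbb P\Big(\Big|\int f_j\,dh\Big|>B/2\Big)\le C\exp\big(-cB^2/\log^2(B+k)\big)\le Ce^{-cB}.$$
Take a union bound over $j$, and use part 1 and the monotonicity of the counting function. The same argument applies at $b$. ∎

Fix
$$\Lambda=L^{12},\qquad K=\Lambda^{100},\qquad I^+=[a-\Lambda\ell_a,\,b+\Lambda\ell_b].$$
Call $x$ *rigid* if $|T_x-mn|\le\Lambda w$ and both $x$ and $\tilde x$ satisfy the conclusions of Lemma 5 with $k=n$ and $B=\Lambda$. Rigidity fails with negligible probability.

If $x$ and $y$ are rigid, then $D$ vanishes off $I^+$, and for either edge $E$,
$$|D'|\le2\Lambda,\qquad|D(t)|\le2\Lambda(|t-E|+\Lambda\ell_E),\qquad|\Delta(z)|\le\frac{C\Lambda}{\operatorname{dist}(z,I^+)}.\tag{7}$$

## 4. Gaussian comparison for rare events

Put
$$I=[a+K\ell_a,\,b-K\ell_b],\qquad u=\log\frac{t-a}{b-t},\qquad\sigma(t)=\frac{(t-a)(b-t)}w,\qquad Z_n=\frac D\sigma .$$
We regard functions of $t$ also as functions of $u$. By (2), the $u$-length of $I$ is
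$$\tfrac43\log(n^2/\nu)+O(\log L).\tag{8}$$

Write $s=m+n+\frac w2\cos\phi(s)$ with $\phi(s)\in[0,\pi]$. With independent standard Gaussians $\mathcal N_k$, define $Z$ by
$$\sigma(t)Z(u)=\frac2{\pi\sqrt\beta}\sum_{k\ge2}\frac{\mathcal N_k}{\sqrt k}\int_a^t\sin(k\phi(s))\,ds .\tag{9}$$
The mode $k=1$ is absent because the trace is fixed.

**Lemma 6.** *The process $Z$ is stationary. It has the law of a constant multiple of $e^{-u}Y(e^u)$, with the constant depending only on $\beta$. Its correlation is*
$$A(u)=\cosh\tfrac u2-\sinh^2\tfrac u2\,\log\coth\tfrac{|u|}4,$$
*and*
$$e^{-|u|/2}\le A(u)\le\tfrac32e^{-|u|/2}-\tfrac12e^{-3|u|/2}.\tag{10}$$

*Proof.* Rescale $[a,b]$ to $[-1,1]$. Let $s=\cos\phi$, $t=\cos\phi'$, $p=\sin\phi$ and $q=\sin\phi'$. The kernel
$$\mathcal L=2\sum_{k\ge1}\frac{\sin k\phi\,\sin k\phi'}k=\log\left|\frac{\sin((\phi+\phi')/2)}{\sin((\phi-\phi')/2)}\right|$$
satisfies $\partial_s\mathcal L=-q/(p(s-t))$ and $\partial_t\mathcal L=p/(q(s-t))$. Put
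$$\mathcal C=\tfrac12pq(1-st)-\tfrac12(s-t)^2\mathcal L .$$
Then
$$\partial_s\mathcal C=-pqt-(s-t)\mathcal L,\qquad\partial_t\partial_s\mathcal C=\mathcal L-2pq .$$
Also $\mathcal C$ vanishes when $s=-1$ or $t=-1$. So (9) has covariance $2\mathcal C/(\pi^2\beta)$.

Substitute $s=\tanh(u/2)$ and $t=\tanh(v/2)$. Then
$$1-st=pq\cosh\tfrac{u-v}2,\qquad s-t=pq\sinh\tfrac{u-v}2,\qquad\mathcal L=\log\coth\tfrac{|u-v|}4 .$$
Thus $\mathcal C=2\sigma(s)\sigma(t)A(u-v)$.

With $r=e^{-|u|/2}$, the correlation of $e^{-u}Y(e^u)$ is $2r\int_0^1\sqrt{(1-s)(1-r^2s)}\,ds$, which evaluates to $A(u)$. The integrand lies between $1-s$ and $(2-s-r^2s)/2$. This gives (10). ∎

**Proposition 7.** *Let $\Phi:C(I)\to\mathbb R$ be 1-Lipschitz for the supremum norm. For large $n$, uniformly in $\Phi$,*
$$\mathbb P(\Phi(Z_n)\ge0)\le2\,\mathbb P(\Phi(Z)\ge-1/\Lambda)+n^{-50}.$$
*The same holds with $Z_n$ and $Z$ exchanged.*

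*Proof.* We use the loop equation as a Stein identity, as in [LLW].

**Step 1: reduction to finite dimension.** Put $\varepsilon=\Lambda^{-3}$ and $\Theta=\Delta_{\tilde y}-\Delta_{\tilde x}$. For $t\in I$, let $E$ be the nearer edge and $r=|t-E|\asymp\sigma(t)$. For rigid pairs,
$$Z_n=\frac{\pm1}{2\pi i\,\sigma(t)}\oint_{|z-E|=r}(t-z)\Theta(z)\,dz,\tag{11}$$
with the sign $+$ at $a$ and $-$ at $b$.

Define $\zeta(z)$ in the unit disc by $z=m+n+\sqrt{mn}\,(\zeta+1/\zeta)$. Then $H_0=\sqrt{mn}\,\zeta$ and $\zeta'=-\zeta/R$. Let
$$\Theta_G=\frac2{\sqrt\beta}\sum_{k\ge2}k^{-1/2}\mathcal N_k\,(\zeta^k)' .$$
By the Schwarz–Pick lemma,
$$\|\Theta_G(z)\|_2\le\frac{C|\zeta'|}{1-|\zeta|^2}\le\frac C{\operatorname{dist}(z,[a,b])}.$$
Integrating by parts and collapsing the contour onto $[a,b]$ shows that (11) also holds with $(Z,\Theta_G)$ in place of $(Z_n,\Theta)$.

Choose a grid of $d\le\Lambda^4$ points spanning $I$, with $u$-spacing at most $\varepsilon$. At the $j$th point, restrict the integral in (11) to $|\operatorname{Im}z|\ge\varepsilon r$. Call the result $X_j$, or $G_j$ when $\Theta_G$ is used. Both are real.

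For rigid pairs, (7) shows that the omitted arcs contribute $O(\Lambda\varepsilon)$, and that $|dZ_n/du|\le C\Lambda$ on $I$. For $\Theta_G$, the omitted arcs contribute a centred Gaussian with standard deviation $O(\varepsilon)$. Since $1-A(u)\le Cu^2\log(1/|u|)$ near zero, the Dudley and Borell inequalities bound the oscillation of $Z$ on each grid cell by $\Lambda\varepsilon$, outside a negligible event.

So, outside negligible events, $Z_n$ and $Z$ are uniformly within $C\Lambda^{-2}$ of the piecewise linear interpolations of $X$ and $G$ respectively.

**Step 2: a Stein identity.** Let $\Sigma$ be the covariance matrix of $G$. We claim that, for smooth $f$,
$$\mathbb E[X_jf(X)]=\sum_k\mathbb E[(\Sigma_{jk}+\epsilon_{jk})\partial_kf(X)]+\mathbb E[\epsilon_jf(X)].\tag{12}$$
Here the random errors $\epsilon_j,\epsilon_{jk}$ do not depend on $f$. They are $O(\Lambda^{-34})$ for rigid pairs, and always $O(n^2)$.

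Take $\iota=1$ and a rigid configuration. Let $z$ lie on a retained arc of radius $r$. Then $|R(z)|\asymp\sqrt{wr}$ and $|z|\le E+r\le K^{-1/2}r\sqrt{wr}$. Put $g=H-H_0=z\Delta$. By (7) and Cauchy's estimates, within distance $\varepsilon r/4$ of $z$,
$$|g^{(l)}|\le C\Lambda^{-40}\sqrt{wr}\,r^{-l}\qquad(l=0,1,2).\tag{13}$$

We can write $J=(\frac\beta2-1+\frac z{mn})H'+\frac H{mn}$. Let $J_0$ be the same expression with $H_0$ in place of $H$. Then (7) and (13) give
$$r\big(|z\Delta^2|+|J-J_0|\big)/|R|\le C\Lambda^{-36}.\tag{14}$$

Let $z'$ lie on a retained arc of radius $r'$, and put $\bar r=\max(r,r')$. In divided-difference notation,
$$V_z\Delta(z')=H[z,z',z']+\frac{H(z)H'(z')}{mn}.$$
We have
$$|g[z,z',z']|\le C\Lambda^{-34}\sqrt{w/r'}\,/\,\bar r .$$
If $|z-z'|\le\varepsilon\bar r/4$, this follows from the bound on $g''$. Otherwise it follows from (13) and the formula
$$g[z,z',z']=\frac{g(z)-g(z')}{(z-z')^2}-\frac{g'(z')}{z-z'} .$$
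Also $|H_0|\le w$ and $|H_0'(z')|\le C\sqrt{w/r'}$. Hence replacing $H$ by $H_0$ changes $V_z\Delta(z')/R(z)$ by $O(\Lambda^{-34}/(rr'))$.

Since $H_0[z,z']=-\sum_{k\ge1}(\zeta(z)\zeta(z'))^k$, we obtain
$$\frac{V_z\Delta(z')}{R(z)}=\partial_z\partial_{z'}\sum_{k\ge2}\frac{(\zeta(z)\zeta(z'))^k}k+O\Big(\frac{\Lambda^{-34}}{rr'}\Big).\tag{15}$$
The main term equals $\frac\beta4\mathbb E[\Theta_G(z)\Theta_G(z')]$.

Apply (3) with $F=f(X)$ to $\tilde y$ and to $\tilde x$. Divide by $\beta R/2$ and subtract, so that the deterministic terms $J_0$ cancel. Then integrate against the measure defining $X_j$, whose total variation is $O(r)$. Estimates (14) and (15) give (12). Without rigidity we still have $|h|\le n$, so these estimates lose at most a factor $n^2$.

**Step 3: interpolation.** Let $\mathcal B\subset\mathbb R^d$ be a nonempty Borel set, and put $\delta=\Lambda^{-2}$. Let $\Psi$ be the convolution of
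$$\Lambda\delta^{-1}(\operatorname{dist}_\infty(\cdot,\mathcal B)-\delta)_+$$
with a standard product mollifier supported in $[-\delta,\delta]^d$. Then $F=e^{-\Psi}$ equals $1$ on $\mathcal B$, and is at most $e^{-\Lambda}$ outside the $3\delta$-neighbourhood of $\mathcal B$. Since $|\partial_j\Psi|\le\Lambda^3$ and $|\partial_{jk}\Psi|\le C\Lambda^5$,
$$\sum_j|\partial_jF|+\sum_{j,k}|\partial_{jk}F|\le C\Lambda^{14}F .$$

Take $G$ independent of $X$, and put $\mathcal I(s)=\mathbb EF(\sqrt s\,X+\sqrt{1-s}\,G)$. By (12) and Gaussian integration by parts, the terms containing $\Sigma$ cancel in $\mathcal I'$. What remains satisfies
$$|\mathcal I'(s)|\le Cs^{-1/2}\big(\Lambda^{-20}\mathcal I(s)+n^{-100}\big).$$
Gronwall's inequality gives $\mathcal I(1)=(1+o(1))\mathcal I(0)+O(n^{-100})$.

Take $\mathcal B$ to be the set of vectors whose interpolation has $\Phi\ge-C\Lambda^{-2}$. Together with Step 1, this proves both assertions. ∎

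## 5. The extreme eigenvalues

Let $S_k^a(x)$ be the sum of the $k$ smallest coordinates of the unnormalised vector $x$, and $S_k^b(x)$ the sum of the $k$ largest. Put $k_0=\lceil K^2\rceil$ and
$$W^a_k=\log\frac{S^a_k(x)}{S^a_k(y)},\qquad W^b_k=\log\frac{S^b_k(y)}{S^b_k(x)},$$
$$\mathcal M_E(c)=\{W_k^E\ge c\,\delta^E_{k_0}\text{ for all }1\le k\le k_0\}.$$

**Lemma 8.** *There is $c_0>0$ such that $\mathbb P(\mathcal M_E(c_0))\ge n^{-o(1)}$ for both edges.*

*Proof.* We drop the superscript $E$. Let $B=L^{1/4}$, and let $\mathcal R$ be the event that $x$ and $y$ satisfy the conclusions of Lemma 5 with parameters $2k_0$ and $B$. Its probability is $1-o(1)$.

Fix $k\le k_0$, and put $k'=\max(k,B^2)$, $r=r_{k'}$ and $z=E+ir$. On $\mathcal R$, the $k$ extreme particles lie within $Cr$ of $E$. We have $\tau\le C|R|\asymp1/\delta_{k'}$. So (4) and the bound $|J|\le C|M|/r$ give
$$\mathbb E\big|\tfrac\beta2(R\Delta-z\Delta^2)-J\big|\le C|R|/r .$$

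Given an interval $\mathcal J$ of length $2\epsilon$, choose a smooth nondecreasing $\chi$ with bounded derivative, such that $0\le\chi\le4\epsilon$ and $\chi'\ge1$ on $\mathcal J$. For $F=\chi(\log S_k(x))$ and $\iota=0$,
$$-\operatorname{Im}V_zF=\frac{\chi'(\log S_k)}{S_k}\sum_{i\text{ extreme}}\frac{x_ir}{|z-x_i|^2}\ge\frac cr\,\mathbf 1_{\mathcal R}\mathbf 1_{\{\log S_k\in\mathcal J\}} .$$
By (3), $\mathbb P(\log S_k(x)\in\mathcal J)\le C\epsilon/\delta_{k'}+o(1)$. Since $x$ and $y$ are independent and $W_k$ is symmetric, for a small $c>0$,
$$\mathbb P(W_k\ge c\,\delta_{k'})\ge1/3 .$$

Consider the block of integers $j\in[k,k(1+B^{-2})]$. If $k<B^2$, it is a singleton. Otherwise, on $\mathcal R$, both $S_j(x)$ and $S_j(y)$ are $\asymp k(E+r_k)=r_k/\delta_k$. Corresponding particles in the block differ by $O(Br_k/k)$, so $S_j(x)-S_j(y)$ varies by $O(r_k/B)$ across the block. Thus $W_k\ge c\delta_k$ implies $W_j\ge c_0\delta_k$ throughout the block.

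In either case, $W_j\ge c_0\delta_{k_0}$ holds on the whole block with probability at least $1/4$. These events are all monotone in the same direction in $(y,-x)$. The range $[1,k_0]$ is covered by $O(B^2\log k_0)=o(L)$ blocks, so FKG gives the lower bound $4^{-o(L)}$. ∎

The two edges require opposite monotonicities, and trace normalisation destroys exact monotonicity. The next proof deals with both difficulties.

**Proposition 9.** *Uniformly over nondecreasing 1-Lipschitz $\Phi:C(I)\to\mathbb R$,*
$$\mathbb P\big(\Phi(Z_n)>0,\ D\ge0\text{ off }I\big)\ge n^{-o(1)}\,\mathbb P(\Phi(Z)\ge3/\Lambda)-n^{-40}.$$

*Proof.* Let $k_1=\lfloor n^{1/100}\rfloor$. Call the $k_1$ smallest particles of $x$ its *bottom*, the $k_1$ largest its *top*, and the rest its *middle* $\xi$. In a rigid configuration, the top and bottom particles and their neighbours in the middle lie within $o(wn^{-1/2})$ of their edges.

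**Step 1: decoupling the edges.** Let $\mathcal W=\{x_n-x_{n-k_1}\le wn^{-1/2}\}$. This event contains every rigid configuration. Given $\xi$, define a law $\mathsf P_b^\xi$ for the top, with density proportional to
$$\mathbf 1_{\mathcal W}\prod_{j>n-k_1}\Big[x_j^{\beta(\alpha+1)/2}e^{-\beta x_j/2}\prod_{k_1<i<j}(x_j-x_i)_+^\beta\Big].$$
Define a law $\mathsf P_a^\xi$ for the bottom, with density proportional to
$$\prod_{i\le k_1}\Big[x_i^{\beta(\alpha+1)/2-1}e^{-\beta x_i/2}(b-x_i)_+^{\beta k_1}\prod_{i<j\le n-k_1}(x_j-x_i)_+^\beta\Big].$$

Suppose $\xi$ is the middle of some rigid configuration. On $\mathcal W$, a top particle $x_j$ and a bottom particle $x_i$ satisfy
$$x_j=b\,(1+O(n^{-1/2})),\qquad x_j-x_i=(b-x_i)(1+O(n^{-1/2})).$$
Since $k_1^2n^{-1/2}\to0$, the conditional law given $\xi$ and $\mathcal W$ has density $1+o(1)$ with respect to $\mathsf P_a^\xi\otimes\mathsf P_b^\xi$.

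Let $\Xi$ be the pair of middles of $x$ and $y$, and let $\mathsf P^\Xi$ be the product of the four corresponding laws. Call $\Xi$ *good* if, given $\Xi$, the pair is rigid with probability at least $1-n^{-50}$. The probability that $\Xi$ is not good is negligible. For good $\Xi$ and any event $\mathcal A$ consisting of rigid pairs,
$$\mathbb P(\mathcal A\mid\Xi)=(1+o(1))\,\mathsf P^\Xi(\mathcal A),\qquad\mathsf P^\Xi(\text{not rigid})\le2n^{-50}.\tag{16}$$

**Step 2: all good middles are alike.** Let $\xi,\xi'$ be middles of rigid configurations. For $k_1<k\le\lceil n/2\rceil$, the $k$th particles from $E$ differ by $O(\Lambda r_k^E/k)$. Since $r_k^a\le r_k^b$, we have, coordinatewise,
$$\xi\le\xi'+C\Lambda b\,\delta^b_{k_1},\qquad\xi\le\exp(C\Lambda\delta^a_{k_1})\,\xi' .$$

By FKG, each $\mathsf P_E^\xi$ is stochastically increasing in $\xi$. For $s>0$, a sample from $\mathsf P_b^{\xi'+s}$ translated by $-s$ has a decreasing density with respect to $\mathsf P_b^{\xi'}$. A sample from $\mathsf P_a^{e^s\xi'}$ multiplied by $e^{-s}$ has a decreasing density with respect to $\mathsf P_a^{\xi'}$. Both facts are read off from the formulas in Step 1. By FKG again, a decreasing density makes a law stochastically smaller.

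Top particles exceed $b/2$, so translating them by $s$ moves them less than multiplying them by $e^{2s/b}$. Therefore, at each edge, $\mathsf P_E^\xi$ is stochastically dominated by $\mathsf P_E^{\xi'}$ dilated by the factor $\exp(C\Lambda\delta^E_{k_1})$. The same holds with $\xi$ and $\xi'$ exchanged. Moreover,
$$\Lambda\delta_{k_1}^E\le\Lambda(k_0/k_1)^{1/3}\delta^E_{k_0}=o(\delta^E_{k_0}).$$
Hence $\mathsf P^\Xi(\mathcal M_E(c_0/2))\ge\mathsf P^{\Xi'}(\mathcal M_E(c_0))$ for all good $\Xi,\Xi'$. Averaging over $\Xi'$, and using Lemma 8 and (16), gives
$$\mathsf P^\Xi(\mathcal M_E(c_0/2))\ge n^{-o(1)}\quad\text{uniformly over good }\Xi.\tag{17}$$

**Step 3: approximate monotonicity.** Fix a good $\Xi$ and order its completions as follows. A completion increases when the top of $y$ or the bottom of $x$ increases, or when the bottom of $y$ or the top of $x$ decreases. Since $\mathsf P^\Xi$ is a product of four FKG measures, increasing events for this order are positively correlated. Both events $\mathcal M_E$ are increasing.

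We claim that passing from a rigid completion to a larger rigid one lowers $Z_n$ by at most $1/\Lambda$ on $I$. First keep the normalising factors $mn/T_x$ and $mn/T_y$ frozen. Then $D$ does not decrease. Indeed, on the left half of $I$ the first formula for $D$ involves no top particles, and on the right half the second formula involves no bottom particles.

The traces change by $O(k_1wn^{-1/2})$, so the normalising factors change by a relative amount $O(n^{-0.49}/w)$. Let $t\in I$ have distance $r$ from the nearer edge $E$. Updating the factors moves each particle that contributes to $D(t)$ by $O((E+r)n^{-0.49}/w)=o(r)$. There are $O(N_E(r))$ such particles. The resulting change in $D(t)$ is at most
$$CN_E(r)(E+r)n^{-0.49}/w\le Cn^{-0.49}r .$$
This proves the claim.

**Step 4: conclusion.** Take a compact set of rigid completions with $\Phi(Z_n)\ge2/\Lambda$, carrying at least half the $\mathsf P^\Xi$-measure of all such completions. Let $\mathcal U$ be its upward closure. By positive correlation, (16) and (17), the event
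$$\mathcal U\cap\mathcal M_a(c_0/2)\cap\mathcal M_b(c_0/2)\cap\{\text{rigid}\}$$
has $\mathsf P^\Xi$-measure at least $n^{-o(1)}\mathsf P^\Xi(\mathcal U)-2n^{-50}$. On this event $\Phi(Z_n)\ge1/\Lambda$, by Step 3.

On the same event, $|\log(T_x/T_y)|\le C\Lambda/w=o(\delta_{k_0}^E)$. Therefore, for $k\le k_0$,
$$S_k^a(\tilde x)\ge S_k^a(\tilde y),\qquad S_k^b(\tilde x)\le S_k^b(\tilde y).$$
If $t$ lies to the left of $I$, then $k=\#\{i:\tilde x_i\le t\}\le CK^{3/2}+\Lambda\le k_0$. Hence
$$\sum(t-\tilde x_i)_+=kt-S^a_k(\tilde x)\le kt-S^a_k(\tilde y)\le\sum(t-\tilde y_i)_+ .$$
So $D\ge0$ to the left of $I$, and likewise to the right.

Average over good $\Xi$ using (16). Finally, Proposition 7 gives
$$\mathbb P(\Phi(Z_n)\ge2/\Lambda)\ge\tfrac12\mathbb P(\Phi(Z)\ge3/\Lambda)-n^{-50},$$
which completes the proof. ∎

## 6. Proof of Theorem 1

Apply Propositions 7 and 9 with $\Phi(f)=\min_If$:
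$$n^{-o(1)}\,\mathbb P(Z\ge3/\Lambda\text{ on }I)-n^{-40}\le P_{n,m}\le2\,\mathbb P(Z\ge-1/\Lambda\text{ on }I)+n^{-50}.$$
By Lemma 6, the persistence exponent of $Z$ is $\theta_*$. By (10) and Slepian's inequality, $1/4\le\theta_*\le1/2$. By (8) and continuity in the level, both Gaussian probabilities equal $(n^2/\nu)^{-4\theta_*/3+o(1)}$. This is at least $n^{-4/3-o(1)}$, so the additive errors are irrelevant. ∎

## 7. Proof of Theorem 2

Let $\pi_p$ be the probability measure on $I$ proportional to $\sigma(t)t^p\,dt$, and write $f(\pi_p)=\int f\,d\pi_p$. Then $Z_n(\pi_p)$ is a positive multiple of $\int_ID(t)t^p\,dt$.

Define two intervals of exponents, the second possibly empty:
$$\mathcal P_b=\Big\{\frac{Kb}w\le p\le\frac b{K^2\ell_b}\Big\},\qquad\mathcal P_a=\Big\{\frac{Kb}w\le-p\le\frac a{K^2\ell_a}\Big\}.$$
By (2), their lengths in the variable $\log|p|$ are
$$T_b=\tfrac23\log n+O(\log L),\qquad T_a=\tfrac23\log\nu+O(\log L).\tag{18}$$
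For $T_a$, note that $a/b\asymp(\nu/n)^2$ if $\alpha\ge1$, while $a=0$ and $\nu=1$ if $\alpha=0$.

### The main ranges

For $p\in\mathcal P_E$, put $\rho=E/|p|\in[K^2\ell_E,w/K]$ and $v=\log(\rho/w)$. Write $t=E(1-s/p)$. Then
$$\sigma(t)t^p=\rho E^p\,s\,(1-\rho s/w)(1-s/p)^p .\tag{19}$$
Here $|p|\ge K$, and $I$ contains the range $1/K\le s\le K/2$.

It follows that $\pi_p$, in the coordinate $u$, is within $O(1/K)$ in total variation of the law of $\pm(v+\log S)$. Here $S$ has density $se^{-s}$, and the sign is $+$ at $a$ and $-$ at $b$. Define
$$U_E(v)=\int_0^\infty Z(\pm(v+\log s))\,se^{-s}\,ds .$$
Outside a negligible event, $|Z(u)|\le\Lambda+|u|$ for all $u$. Cauchy–Schwarz then gives
$$|Z(\pi_p)-U_E(v)|\le C\Lambda K^{-1/2}\qquad\text{for all }p\in\mathcal P_E.\tag{20}$$

By Lemma 6, reversibility of $Z$ and stochastic Fubini, each $U_E$ has the law of a constant multiple of
$$e^{-2v}\int_0^\infty Y(t)\exp(-te^{-v})\,dt=\Gamma(\tfrac32)\,e^{-v/2}\int_0^\infty\exp(-te^{-v})\,dB_t .$$
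This process is stationary with correlation $\operatorname{sech}((v-v')/2)$. Its persistence exponent is $3/16$.

### Upper bound

Let the pair be rigid and let $p\in\mathcal P_E$. By (7) and (19),
$$\int_{(0,\infty)\setminus I}|D(t)|t^p\,dt\le\frac{C\Lambda}K\int_I\sigma(t)t^p\,dt,$$
since only the ranges $|s|\le1/K$ and $s\ge K/2$ contribute. So the event in (1) implies $Z_n(\pi_p)\ge-1/\Lambda$ on $\mathcal P_a\cup\mathcal P_b$. Proposition 7 and (20) give
$$P^{\rm cat}_{n,m}\le2\,\mathbb P(U_a,U_b\ge-3/\Lambda\text{ on their ranges})+O(n^{-50}).$$

By (10), on these ranges,
$$\mathbb E[U_a(v)U_b(v')]\le Ce^{(v+v')/2}\le C_1/K .$$
Let $U_a',U_b'$ be mutually independent copies of $U_a,U_b$. Let $\chi,\chi_a,\chi_b$ be further independent centred Gaussians of variance $C_1/K$. By Slepian's inequality, $(U_a+\chi_a,U_b+\chi_b)$ is no more likely to stay above a level than $(U_a'+\chi,U_b'+\chi)$.

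The added variables are at most $1/\Lambda$ in absolute value, outside a negligible event. By (18) and continuity in the level,
$$P^{\rm cat}_{n,m}\le\exp\big(-\tfrac3{16}(T_a+T_b)+o(L)\big)=(n\nu)^{-1/8+o(1)} .$$

### Lower bound

Apply Proposition 9 with $\Phi(f)=\inf_{p\in\mathbb R}f(\pi_p)$. Its event implies the event in (1). So it suffices to show that
$$\mathbb P(Z(\pi_p)\ge3/\Lambda\text{ for all }p\in\mathbb R)\ge(n\nu)^{-1/8+o(1)} .$$
All covariances are positive, so Slepian's inequality lets us treat ranges of $p$ separately. By (18) and (20), the ranges $\mathcal P_a$ and $\mathcal P_b$ contribute $(n\nu)^{-1/8+o(1)}$. We show that the other exponents cost only a factor $n^{-o(1)}$.

*Extreme exponents.* Put $p_E=4+4E/(K^2\ell_E)$. Let $p\ge p_b$ and $E=b$, or let $p\le-p_a$ and $E=a$. Then $t^p$ decreases in $r=|t-E|$, and $r^4t^p$ decreases for $r\ge K^2\ell_E$. So $\pi_p$ gives mass $1-O(K^{-2})$ to $\{K\ell_E\le r\le K^3\ell_E\}$.

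These two intervals have $u$-length $O(\log L)$. With probability $n^{-o(1)}$, we have $Z\ge1$ on both and $|Z|\le2\Lambda$ on $I$. In that case $Z(\pi_p)\ge1/2$ for all extreme $p$.

*Remaining exponents.* These lie in $\{|p|\le Kb/w\}$ and in at most two further intervals, on which $|p|\ge K$ and $|p|$ varies by a factor of at most $5$. We claim that
$$\|\partial_p\pi_p\|_1=\mathbb E_{\pi_p}\big|\log t-\mathbb E_{\pi_p}\log t\big|\le C\min\Big(\frac{Lw}b,\frac1{|p+2|}\Big).\tag{21}$$

The first bound holds because $\log t$ varies by $O(Lw/b)$ on $I$. For the second, the density of $\log t$ is proportional to $t^{p+2}\cdot\sigma(t)/t$, and $\sigma(t)/t$ is nonnegative and concave in $\log t$. Let $\varrho$ be the distance of $\log t$ from the endpoint favoured by $t^{p+2}$. Its density is $\varrho\,e^{-|p+2|\varrho}$ times a nonincreasing function. Hence $\mathbb E\varrho\le2/|p+2|$, which proves (21).

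By (21), the curve $p\mapsto\pi_p$ has total variation length $O(\log L)$ over the remaining exponents. Divide it into $O(L^{2/3}\log L)=o(L)$ pieces of length at most $L^{-2/3}$. On each piece, the expected oscillation of $Z(\pi_p)$ is $O(L^{-2/3})$.

On the other hand, $\operatorname{Var}Z(\pi_p)\ge c/L$. To see this, split $I$ into $O(L)$ intervals of $u$-length at most one. Then use $A\ge0$, the bound $A\ge c$ on $[-1,1]$, and Cauchy–Schwarz.

Thus $Z(\pi_p)\ge3/\Lambda$ holds throughout a given piece with probability at least $1/3$. By Slepian's inequality, all the pieces together cost at most a factor $3^{-o(L)}=n^{-o(1)}$. This proves Theorem 2. ∎

## References

[AK] F. Aurzada, M. Kilian, *Asymptotics of the persistence exponent of integrated fractional Brownian motion and fractionally integrated Brownian motion*, arXiv:2007.01254.

[BCGL] E. Bisi, F. D. Cunden, G. Gramegna, M. Ligabò, *Extreme value statistics for majorisation partial orders*, arXiv:2611.23612.

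[BMP] P. Bourgade, K. Mody, M. Pain, *Optimal local law and central limit theorem for β-ensembles*, Comm. Math. Phys. 390 (2022); arXiv:2103.06841.

[CFFG] F. D. Cunden, P. Facchi, G. Florio, G. Gramegna, *Volume of the set of LOCC-convertible quantum states*, J. Phys. A 53 (2020), 175303.

[FTZ] W. FitzGerald, R. Tribe, O. Zaboronski, *Asymptotic expansions for a class of Fredholm Pfaffians and interacting particle systems*, Ann. Probab. 50 (2022); arXiv:2107.14504.

[JKM] V. Jain, M. Kwan, M. Michelen, *Entangled states are typically incomparable*, Comm. Math. Phys. 407 (2026), 214.

[KR] S. Karlin, Y. Rinott, *Classes of orderings of measures and related correlation inequalities I*, J. Multivariate Anal. 10 (1980), 467–498.

[LLW] G. Lambert, M. Ledoux, C. Webb, *Quantitative normal approximation of linear statistics of β-ensembles*, Ann. Probab. 47 (2019).

[N] M. A. Nielsen, *Conditions for a class of entanglement transformations*, Phys. Rev. Lett. 83 (1999), 436–439.

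[PS] M. Poplavskyi, G. Schehr, *Exact persistence exponent for the 2d-diffusion equation and related Kac polynomials*, Phys. Rev. Lett. 121 (2018), 150601.

[S] Ya. G. Sinai, *Distribution of some functionals of the integral of a random walk*, Theoret. and Math. Phys. 90 (1992), 219–241.

[T] S. Turgut, *Necessary and sufficient conditions for the trumping relation*, arXiv:0707.0444.
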